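\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\fr}{\frac{\sqrt{-1}}{2}}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Semilinear equations and a two-point estimate]
{Semilinear equations, a two-point estimate, and the theorem of Fu--Wang--Wu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fu, Wang and Wu on semilinear
equations over a compact hermitian manifold. A single gradient estimate
yields both existence and uniqueness, and no growth condition on the
nonlinearity is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected hermitian manifold of complex
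dimension $n$. For $n\ge2$, Gauduchon~\cite{Gau} found in the conformal class
of $\omega$ a metric whose $(n-1)$-th power is $\p\bp$-closed. More generally,
for $1\le k\le n-1$, Fu, Wang and Wu~\cite{FWW} call $\omega$ a \emph{$k$-th
Gauduchon metric} when
\[
   \p\bp\omega^k\wedge\omega^{n-k-1}=0 .
\]
They attach to every $\omega$ a constant $\gamma_k$, which vanishes exactly
when the conformal class contains such a metric. This constant comes from their
main theorem \cite[Theorem 2]{FWW}, on the equation
\begin{equation}\label{eq:main}
   \Delta v+\psi(|\nabla v|^2)+\langle B,dv\rangle=f+c \qquad\textup{on $X$}.
\end{equation}
The data are a real $1$-form $B$ and real functions $\psi$ and $f$; the
unknowns are the function $v$ and the constant $c$. The theorem says that
\eqref{eq:main} is uniquely solvable, up to adding a constant to $v$, provided
that
\begin{equation}\label{eq:growth}
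   \int_X f\,\omega^n=0 \qquad\textup{and}\qquad
   \liminf_{t\to+\infty}\frac{\psi(t)}{t^{\mu}}>0
   \quad\textup{for some $\mu>1/2$}.
\end{equation}

The proof in \cite{FWW} is by the continuity method. Openness depends on the
invertibility of a non-self-adjoint linearized operator, which is taken from an
earlier paper. Closedness depends on a bound for $c$, on a Bernstein estimate
obtained by differentiating the equation, and on uniform higher order
estimates. Uniqueness is a separate argument with the strong maximum principle.

Recently Luo~\cite{Luo} gave a parabolic proof. It keeps the Bernstein estimate
and the condition \eqref{eq:growth}, and it obtains the convergence of the flow
from a parabolic Harnack inequality. When $\psi(t)=t$, the equation is linear
in $e^v$ (see, for example, \cite{CZ}) and becomes a principal eigenvalue
problem, but this substitution does not treat a general $\psi$.

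In this note we prove the theorem in the following stronger form.

\begin{theo}\label{th:main}
Let $B$ be a smooth real $1$-form on $X$, and let
$\psi\in C^\infty(\mathbb R)$ and $f\in C^\infty(X)$ be arbitrary. Then
\eqref{eq:main} has a solution $(v,c)\in C^\infty(X)\times\mathbb R$. The
number $c$ is unique, and $v$ is unique up to an additive constant. Moreover,
\begin{equation}\label{eq:bound}
   \sup_X|\nabla v|\le C\sup_X|f|,
\end{equation}
where $C$ depends only on $(X,\omega)$ and $\sup_X|B|$.
\end{theo}

\begin{rema}
The first condition in \eqref{eq:growth} only normalizes $c$. The second one is
used in an essential way in the gradient estimates of \cite{FWW,Luo}. Here it
is not assumed, and $C$ does not depend on $\psi$.
\end{rema}

The case $\psi(t)=t$ gives back the constants $\gamma_k$ of
\cite[Corollary 4]{FWW}.

\begin{coro}\label{co:gamma}
For each $1\le k\le n-1$, exactly one real number $\gamma_k$ makes the equation
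\begin{equation}\label{eq:gamma}
   \fr\,\p\bp(e^v\omega^k)\wedge\omega^{n-k-1}=\gamma_k\,e^v\omega^n
\end{equation}
solvable in $C^\infty(X)$, and any two solutions differ by a constant. One has
$\gamma_{n-1}=0$. For a K\"ahler metric, every $\gamma_k$ is zero and the
solutions are the constants.
\end{coro}

The idea is to subtract the equation at two points where $|\nabla v|$ takes the
same value, so that $\psi$ and $c$ both cancel. The resulting estimate,
Lemma~\ref{le:grad}, is the only one we have to prove. Since it is uniform in
$\psi$, Schaefer's fixed point theorem in $C^1(X)$ gives existence at once.
Applied to the difference of two solutions, it gives uniqueness. We do not
differentiate the equation, invert a linearization, or bound $c$, and we use
neither the strong maximum principle nor a Harnack inequality. The only linear
theory needed is that of the Laplace--Beltrami operator.

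The two-point method itself is well known. Comparison with a concave function
of the distance is the method of Ishii and Lions~\cite{IL}, the analytic
counterpart of the coupling arguments of Kendall~\cite{Ke} and
Cranston~\cite{Cr}; see Porretta and Priola~\cite{PP}. The variations of a
geodesic used below, and the equality of $|\nabla v|$ at its two ends, are
taken from Andrews and Clutterbuck~\cite[Section 2]{AC}. Andrews and
Xiong~\cite{AX} applied them to isotropic elliptic equations with no explicit
dependence on the point. On flat tori, Ley and Nguyen~\cite{LN} used the
Ishii--Lions method to solve equations of the type \eqref{eq:main} for
superlinear Hamiltonians of arbitrary growth, and the corresponding
cancellation is visible in their Lemma~2.2. What we add is the formulation of
Lemma~\ref{le:grad} and the observation that the whole theorem follows from it.

Section~\ref{se:pre} fixes the notation and states the textbook results that we
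use. Section~\ref{se:est} contains the estimate and the proof of existence.
Uniqueness and Corollary~\ref{co:gamma} are treated in Section~\ref{se:uni}.

\section{Notation and preliminaries}\label{se:pre}

Our conventions agree with those of \cite{FWW}. If
$\omega=\fr\, g_{i\bar j}\,dz^i\wedge d\bar z^j$, then for a function $u$ and
real $1$-forms $A$, $B$,
\[
   \Delta u=g^{i\bar j}u_{i\bar j},\qquad
   \langle A,B\rangle=\tfrac12\,g^{i\bar j}(A_iB_{\bar j}+A_{\bar j}B_i),\qquad
   |\nabla u|^2=\langle du,du\rangle .
\]
Let $g_0$ be the Riemannian metric that induces $\langle\cdot,\cdot\rangle$ on
$1$-forms, and let $\Delta_0=\operatorname{tr}\nabla^2$ be its
Laplace--Beltrami operator. All Riemannian notions refer to $g_0$. We write $D$
for the diameter, and fix $\kappa\ge0$ with $\Ric\ge-\kappa g_0$.

The real operators $\Delta$ and $\Delta_0$ have the same principal symbol, and
both annihilate constants. So $\Delta u=\Delta_0u+\langle B_0,du\rangle$ for a
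smooth real $1$-form $B_0$ determined by $\omega$. With $b=B+B_0$, equation
\eqref{eq:main} reads
\begin{equation}\label{eq:real}
   \Delta_0v+\psi(|\nabla v|^2)+\langle b,dv\rangle=f+c .
\end{equation}
We use three standard facts.

\smallskip
(a) \emph{Variation of length} \cite[Chapter 1]{CE}. Let
$\sigma:[0,\ell]\to X$ be a unit speed geodesic, $V$ a smooth vector field
along $\sigma$, and $L(r)$ the length of the curve
$\sigma_r(s)=\exp_{\sigma(s)}(rV(s))$. Then $L$ is smooth near $0$ and
$L'(0)=\langle\dot\sigma,V\rangle\big|_0^\ell$. If $V$ is a parallel unit field
normal to $\sigma$, then $L''(0)=-\int_0^\ell\sec(\dot\sigma,V)\,ds$, where
$\sec$ is the sectional curvature.

\smallskip
(b) \emph{The Green operator} (see \cite[Appendix]{Be} and
\cite[Chapters 6, 7, 9]{GT}). For $u\in C^0(X)$, let $\overline u$ be its mean
value, and let $Gu$ be the weak solution of $\Delta_0(Gu)=u-\overline u$ with
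mean zero. By the $W^{2,p}$ estimate and Sobolev embedding, $G$ is a bounded
linear map $C^0(X)\to C^{1,1/2}(X)$, hence a compact map $C^0(X)\to C^1(X)$. By
Schauder theory, $G$ sends $C^{l,1/2}(X)$ into $C^{l+2,1/2}(X)$ for all
$l\ge0$.

\smallskip
(c) \emph{Schaefer's theorem} \cite[Theorem 11.3]{GT}. Let $T$ be a continuous
map of a Banach space into itself which takes bounded sets to relatively
compact sets. If the set of all $v$ with $v=tT(v)$ for some $t\in[0,1]$ is
bounded, then $T$ has a fixed point.

\section{A priori estimate and existence}\label{se:est}

\begin{lemm}\label{le:grad}
Let $\beta,F\ge0$ be constants and $h:[0,\infty)\to\mathbb R$ any function. If
$v\in C^2(X)$ satisfies
\begin{equation}\label{eq:hyp}
   \big|\Delta_0v+h(|\nabla v|^2)\big|\le\beta|\nabla v|+F
   \qquad\textup{on $X$},
\end{equation}
then $\sup_X|\nabla v|\le e^{aD}F$, where $a=(\kappa D+2\beta+2)/4$.
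\end{lemm}

\begin{proof}
Take any $K>e^{aD}F$ and put $\phi(s)=K(1-e^{-as})/a$. Then $\phi$ is
increasing, $\phi''=-a\phi'$, and $\phi'>F$ on $[0,D]$. We show that
\[
   v(y)-v(x)-\phi\big(d(x,y)\big)\le0\qquad\textup{for all $x,y\in X$}.
\]
As $\phi(s)\le Ks$, this gives $|\nabla v|\le K$, and the lemma follows.

Suppose instead that the left side has a positive maximum, at $(p,q)$. Then
$\ell=d(p,q)\in(0,D]$. Let $\sigma:[0,\ell]\to X$ be a minimizing unit speed
geodesic from $p$ to $q$. Given a field $V$ along $\sigma$, define $\sigma_r$
and $L(r)$ as in (a). The distance between the ends of $\sigma_r$ is at most
$L(r)$, with equality at $r=0$. Hence the function
\[
   J(r)=v(\sigma_r(\ell))-v(\sigma_r(0))-\phi(L(r)),
\]
which is $C^2$ near $0$, has a maximum at $r=0$.

By (a), the condition $J'(0)=0$ says that
$\langle\nabla v-\phi'(\ell)\dot\sigma,V\rangle\big|_0^\ell=0$. Since $V(0)$
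and $V(\ell)$ are arbitrary, we get
$|\nabla v|(p)=|\nabla v|(q)=\phi'(\ell)$. So $h(|\nabla v|^2)$ has the same
value at $p$ and $q$, and \eqref{eq:hyp} gives
\begin{equation}\label{eq:lower}
   \Delta_0v(q)-\Delta_0v(p)\ge-2\beta\phi'(\ell)-2F>-(2\beta+2)\,\phi'(\ell).
\end{equation}

The curves $r\mapsto\sigma_r(s)$ are geodesics, so the condition $J''(0)\le0$
says that
\[
   \nabla^2v(V,V)\big|_0^\ell\le\phi''(\ell)\,L'(0)^2+\phi'(\ell)\,L''(0).
\]
Let $e_1=\dot\sigma,e_2,\dots,e_{2n}$ be a parallel orthonormal frame along
$\sigma$. For $V=(2s/\ell-1)e_1$, which equals $\pm e_1$ at the ends, we have
$L(r)=\ell+2r$. For $V=e_i$ with $i\ge2$, we have $L'(0)=0$, and $L''(0)$ is
given by (a). Adding these $2n$ inequalities, we obtain
\begin{align*}
   \Delta_0v(q)-\Delta_0v(p)
   &\le4\phi''(\ell)-\phi'(\ell)\int_0^\ell\Ric(\dot\sigma,\dot\sigma)\,ds\\
   &\le(\kappa D-4a)\,\phi'(\ell)=-(2\beta+2)\,\phi'(\ell).
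\end{align*}
This contradicts \eqref{eq:lower}.
\end{proof}

We now solve \eqref{eq:real}. For $v\in C^1(X)$, set
\[
   N(v)=f-\psi(|\nabla v|^2)-\langle b,dv\rangle,\qquad T(v)=G\big(N(v)\big).
\]
The map $N:C^1(X)\to C^0(X)$ is continuous and bounded on bounded sets. By (b),
$T:C^1(X)\to C^1(X)$ is continuous and takes bounded sets to relatively compact
sets.

Suppose that $v=tT(v)$ with $t\in[0,1]$. Then $v\in C^{1,1/2}$. If
$v\in C^{l+1,1/2}$, then $N(v)\in C^{l,1/2}$, and so $v\in C^{l+2,1/2}$ by (b).
Thus $v$ is smooth, and it satisfies
\begin{equation}\label{eq:t}
   \Delta_0v+t\psi(|\nabla v|^2)+t\,\overline{N(v)}=tf-t\langle b,dv\rangle .
\end{equation}
Apply Lemma~\ref{le:grad} with $h=t\psi+t\,\overline{N(v)}$,
$\beta=\sup_X|b|$ and $F=\sup_X|f|$. This gives \eqref{eq:bound}, with
$C=e^{aD}$ independent of $t$ and $v$. Having mean zero, $v$ vanishes
somewhere, so that also $\sup_X|v|\le CD\sup_X|f|$.

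By (c), $T$ has a fixed point $v$. We have just seen that $v$ is smooth and
satisfies \eqref{eq:bound}, and \eqref{eq:t} with $t=1$ is \eqref{eq:real} with
$c=-\overline{N(v)}$.

\section{Uniqueness and the corollary}\label{se:uni}

Let $(v_1,c_1)$ and $(v_2,c_2)$ solve \eqref{eq:real}, and put $w=v_1-v_2$. The
gradients of $v_1$ and $v_2$ are bounded, and $s\mapsto\psi(s^2)$ is Lipschitz
on bounded intervals. Subtracting the two equations, we therefore find a
constant $\beta$ with
\[
   \big|\Delta_0w-(c_1-c_2)\big|\le\beta|\nabla w|\qquad\textup{on $X$}.
\]
Lemma~\ref{le:grad}, with $h\equiv c_2-c_1$ and $F=0$, gives $\nabla w=0$. So
$w$ is constant, and the same inequality then shows that $c_1=c_2$.
Theorem~\ref{th:main} is proved.

\smallskip
We turn to Corollary~\ref{co:gamma}. Define a smooth real function $\varphi$
and a smooth real $1$-form $B_1$ by
\begin{align*}
   \varphi\,\omega^n&=n\fr\,\p\bp\omega^k\wedge\omega^{n-k-1},\\
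   \langle B_1,du\rangle\,\omega^n
   &=n\fr\big(\p u\wedge\bp\omega^k-\bp u\wedge\p\omega^k\big)
     \wedge\omega^{n-k-1}\qquad\textup{for all $u\in C^\infty(X)$}.
\end{align*}
Expanding \eqref{eq:gamma} by the product rule and dividing by
$e^v\omega^n/n$, we see that it is equivalent to
\[
   \Delta v+|\nabla v|^2+\langle B_1,dv\rangle=-\varphi+n\gamma_k .
\]
This is \eqref{eq:main} with $\psi(t)=t$, $B=B_1$, $f=-\varphi$ and
$c=n\gamma_k$, so Theorem~\ref{th:main} gives existence and uniqueness. For
$k=n-1$, the left side of \eqref{eq:gamma} is exact, and Stokes' theorem forces
$\gamma_{n-1}=0$. If $d\omega=0$, then $v=0$ and $\gamma_k=0$ satisfy
\eqref{eq:gamma}, and uniqueness gives the last assertion.

\end{document}
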